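\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Was}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Wasserstein bound between the time-marginals of a multidimensional diffusion and its Euler scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a uniformly elliptic diffusion whose coefficients are $C^2_b$ in space and $\gamma$-H\"older in time, Alfonsi, Jourdain and Kohatsu-Higa showed that the marginal laws of the $N$-step Euler scheme are within $C(1+\mathbf 1_{\gamma=1}\sqrt{\ln N})N^{-\gamma}$ of the exact ones, in the Wasserstein distance of any finite order. We give a short proof under the same hypotheses, without optimal transport maps or Malliavin calculus. We drive the diffusion and the Markovian projection of the scheme by one Brownian motion. The gap between their coefficients is then controlled by an integration by parts formula, proved by induction on the time-steps.
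\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion with filtration $(\F_t)$, let $T>0$, and let $X$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\in[0,T].
\end{equation}
Given $N\ge1$, put $h=T/N$, $t_k=kh$ and $\tau_t=h\lfloor t/h\rfloor$. The Euler scheme freezes the coefficients at the last grid point:
\begin{equation}\label{euler}
\bar X_t=x_0+\int_0^t b(\tau_s,\bar X_{\tau_s})\,ds+\int_0^t\sigma(\tau_s,\bar X_{\tau_s})\,dW_s .
\end{equation}
We compare the laws $\Law(X_t)$ and $\Law(\bar X_t)$ in the Wasserstein distance of order $\rho\in[1,\infty)$,
\[
\Was_\rho(\mu,\nu)=\inf\big\{\E[|\xi-\xi'|^\rho]^{1/\rho}:\ \Law(\xi)=\mu,\ \Law(\xi')=\nu\big\}.
\]

For smooth coefficients, the coupling $(X_t,\bar X_t)$ gives the rate $N^{-1/2}$, whereas the weak error is of order $N^{-1}$ by Talay and Tubaro \cite{tt}. Under uniform ellipticity, Alfonsi, Jourdain and Kohatsu-Higa obtained the rate $\sqrt{\ln N}/N$ for $\Was_\rho$, first for $d=1$ in \cite{ajk1} and then for all $d$ in \cite{ajk2}. The latter result is Theorem \ref{main} below, and we know of no proof of it other than the original one. Li, Wang and Wang \cite{lww} have since bounded the relative entropy by $CN^{-2}$ using Malliavin calculus, but they need $C^3$ coefficients and an initial law with a regular density.

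The proof in \cite{ajk2} has two parts. The first is a stability inequality, which bounds $\Was_\rho$ in terms of the conditional expectations of the frozen coefficients given $\bar X_t$. It comes from differentiating $\Was_\rho^\rho$ in time, and relies on the Ambrosio--Gigli--Savar\'e theory, Alexandrov Hessians of the Kantorovich potentials, a matrix inequality and an auxiliary Euler scheme. The second part estimates these conditional expectations by Malliavin calculus. Since the Jacobian matrix of the scheme may be singular, it needs a localization and a comparison with the flow of \eqref{sde}.

We keep this division and replace both arguments. For the first, Gy\"ongy's theorem \cite{gy} provides a solution $Y$ of an SDE which has the same marginals as $\bar X$. This theorem is quoted in the heuristic part of \cite{ajk2} to write a Fokker--Planck equation. We use the process $Y$ itself: if \eqref{sde} is driven by the Brownian motion of $Y$, the usual Gronwall estimate is already the stability inequality. Such synchronous couplings are classical. They are applied to conditionally averaged coefficients by Duong {\it et al.} \cite{dlpss} in a coarse-graining problem, and Morange \cite{mo} compares them with the differentiation of $\Was_\rho^\rho$ for two equations with Lipschitz coefficients.

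For the second part, we express the conditional mean of the last increment of the scheme through an integration by parts weight for $\bar X_t$, as Mou {\it et al.} \cite{mfwb} do with the score when the noise is additive. We build the weight one step at a time, splitting each derivative between the previous position and the new Gaussian increment. Ni \cite{ni} uses such a splitting, with the exact inverse of the one-step Jacobian matrix $I+A$, to compute scores of random dynamical systems. Our observation is that $I-A$ can serve in place of this inverse, because the defect $A^2$ is small enough to be passed to the Gaussian increment. No localization is then needed, and the weight solves a linear recursion whose moments are easy to bound.

Section \ref{sec:main} states the theorem and Section \ref{sec:proof} proves it, using the integration by parts formula of Section \ref{sec:ibp}. Section \ref{sec:smooth} is optional: it shows how to avoid Gy\"ongy's theorem, so that only textbook stochastic calculus is used. No result of \cite{ajk1,ajk2} is assumed.

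\subsection*{Notations}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector or matrix, and $\|\xi\|_\rho=\E[|\xi|^\rho]^{1/\rho}$.
\item $I$ is the $d\times d$ identity matrix and $m^*$ is the transpose of $m$. Symmetric matrices are ordered as quadratic forms, and $m^{1/2}$ is the nonnegative symmetric square root of $m\ge0$.
\item Gradients are column vectors. For a matrix-valued $F$, we set $(\dv_yF)_i=\sum_j\partial_{y_j}F_{ij}$.
\item $C^1_b$ is the space of bounded $C^1$ functions $\R^d\to\R$ with bounded gradient.
\item For $\gamma\in[0,1]$, a continuous function $f$ on $[0,T]\times\R^d$ is in $C^{\gamma,2}_b$ if it is $C^2$ in $x$, its spatial derivatives of orders $0,1,2$ are bounded, and $|f(t,x)-f(s,x)|\le K|t-s|^\gamma$ for some $K$ and all $s,t,x$. We write $\|f\|_{\gamma,2}$ for the sum of these three bounds and the best $K$.
\end{itemize}

\section{The main result}\label{sec:main}

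\begin{thm}[Alfonsi, Jourdain and Kohatsu-Higa \cite{ajk2}]\label{main}
Let $b$ and $\sigma$ belong to $C^{\gamma,2}_b$, with values in $\R^d$ and $\R^{d\times d}$. Suppose that $a=\sigma\sigma^*$ satisfies $a\ge\underline aI$ on $[0,T]\times\R^d$ for some $\underline a>0$. Then, for all $\rho\ge1$ and $N\ge1$,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\Was_\rho(\Law(X_t),\Law(\bar X_t))\le C\,\frac{1+\mathbf 1_{\gamma=1}\sqrt{\ln N}}{N^\gamma}.
\end{equation}
For given $d$, $T$ and $\gamma$, the constant $C$ depends only on $\rho$, $\underline a$, $\|a\|_{\gamma,2}$ and $\|b\|_{\gamma,2}$. It is therefore uniform in $x_0$.
\end{thm}

From now on, $C$ denotes a constant with this dependence, which may change from line to line. We take $\rho\ge2$, since $\Was_\rho$ is non-decreasing in $\rho$.

We may also take $\sigma=a^{1/2}$. Indeed, $a$ has its values in the compact convex set
\[
\mathcal S=\{m=m^*:\ m\ge\underline aI,\ |m|\le\|a\|_\infty\},
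\]
near which the square root is smooth. Hence the square root is Lipschitz on $\mathcal S$ and $\|a^{1/2}\|_{\gamma,2}\le C$. The matrix $a^{-1/2}\sigma$ is orthogonal, so by L\'evy's characterization it can be absorbed into the Brownian motion in each of \eqref{sde} and \eqref{euler}. Replacing $\sigma$ by $a^{1/2}$ thus changes neither the law of $X$ nor that of $\bar X$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The strategy of the proof}

For $f\in\{a,b\}$, let $\bar f(t,x)$ be a jointly measurable version of $\E[f(\tau_t,\bar X_{\tau_t})\,|\,\bar X_t=x]$. By convexity, we may choose $\bar a$ with values in $\mathcal S$. Set
\[
\varepsilon(t)=\|(\bar b-b)(t,\bar X_t)\|_\rho+\|(\bar a-a)(t,\bar X_t)\|_\rho .
\]
The theorem follows from two estimates. The first says that the freezing error affects the marginals only through its conditional mean.

\begin{prop}\label{stab}
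$\displaystyle\sup_{t\in[0,T]}\Was_\rho^2(\Law(X_t),\Law(\bar X_t))\le C\int_0^T\varepsilon(t)^2\,dt$.
\end{prop}

The second says that conditioning reduces the spatial part of this error from $\sqrt h$ to $h/\sqrt t$.

\begin{prop}\label{bias}
For $t\in(0,T]$, we have $\displaystyle\varepsilon(t)\le C\Big(h^\gamma+\frac{t-\tau_t}{\sqrt t}\Big)$.
\end{prop}

To deduce the theorem, note that
\begin{equation}\label{log}
\int_0^T\frac{(t-\tau_t)^2}{t}\,dt\le\int_0^ht\,dt+h^2\int_h^T\frac{dt}t=h^2\Big(\frac12+\ln N\Big).
\end{equation}
The square of the left side of \eqref{rate} is therefore at most $C(N^{-2\gamma}+N^{-2}\ln N)$. When $\gamma<1$, we have $N^{-2}\ln N\le CN^{-2\gamma}$. This gives \eqref{rate} in all cases.

\begin{rem}
The proofs below apply to any grid, with $h$ its largest step and $\tau_t$ its last point in $[0,t]$. For $t_k=T(k/N)^\beta$ with $\beta>1$, we have $h\le\beta T/N$, and the integral in \eqref{log} is at most
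\[
t_1^2+\sum_{k=1}^{N-1}\frac{(t_{k+1}-t_k)^3}{t_k}\le C_\beta N^{-2\beta}\sum_{k=1}^Nk^{2\beta-3}\le C'_\beta N^{-2}.
\]
This recovers the observation of \cite{ajk2} that the logarithm disappears on such grids.
\end{rem}

\subsection{Proof of Proposition \ref{stab}}

We use the following theorem of Gy\"ongy \cite[Theorem 4.6]{gy}.

\begin{quote}\itshape
Let $\zeta_t=x_0+\int_0^t\mu_s\,ds+\int_0^t\theta_s\,dW_s$, where $\mu$ and $\theta$ are bounded and progressively measurable and $\theta\theta^*\ge\underline aI$. Put $\tilde b(t,x)=\E[\mu_t|\zeta_t=x]$ and $\tilde a(t,x)=\E[\theta_t\theta_t^*|\zeta_t=x]$. Then the SDE with initial value $x_0$, drift $\tilde b$ and diffusion coefficient $\tilde a^{1/2}$ has a weak solution $Y$ such that $\Law(Y_t)=\Law(\zeta_t)$ for all $t$.
\end{quote}
Applied to $\zeta=\bar X$, it gives a filtered probability space, a Brownian motion $B$ and an adapted process $Y$ with
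\[
Y_t=x_0+\int_0^t\bar b(s,Y_s)\,ds+\int_0^t\bar a^{1/2}(s,Y_s)\,dB_s,\qquad\Law(Y_t)=\Law(\bar X_t).
\]
Since $b$ and $\sigma$ are Lipschitz in space, equation \eqref{sde} driven by $B$ has a strong solution $X'$ on this space, and $X'$ has the law of $X$. Insert $b(s,Y_s)$ and $a^{1/2}(s,Y_s)$, and use that the square root is Lipschitz on $\mathcal S$ and that $\Law(Y_s)=\Law(\bar X_s)$. This yields
\[
\|b(s,X'_s)-\bar b(s,Y_s)\|_\rho+\|a^{1/2}(s,X'_s)-\bar a^{1/2}(s,Y_s)\|_\rho\le C\big(\|X'_s-Y_s\|_\rho+\varepsilon(s)\big).
\]
The Burkholder--Davis--Gundy inequality and Minkowski's inequality in $L^{\rho/2}$ give $\|\int_0^t\theta_s\,dB_s\|_\rho^2\le C\int_0^t\|\theta_s\|_\rho^2\,ds$. The same bound holds for an integral in $ds$, by Cauchy--Schwarz. Hence
\begin{equation}\label{gron}
\|X'_t-Y_t\|_\rho^2\le C\int_0^t\big(\|X'_s-Y_s\|_\rho^2+\varepsilon(s)^2\big)\,ds .
\end{equation}
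The left side is bounded on $[0,T]$, because the coefficients are, and it dominates $\Was^2_\rho(\Law(X_t),\Law(\bar X_t))$. Gronwall's lemma ends the proof. \qed

\subsection{Proof of Proposition \ref{bias}}

Recall the Gaussian integration by parts formula. If $\Delta\sim\mathcal N(0,\delta I)$ and $\varphi$ is $C^1$, with $\varphi$ and $\nabla\varphi$ of polynomial growth, then
\begin{equation}\label{gauss}
\E[\varphi(\Delta)\Delta]=\delta\,\E[\nabla\varphi(\Delta)].
\end{equation}
Lemma \ref{ibp} below is its analogue for $\bar X_t$. It provides a random vector $M_t$ such that $\|M_t\|_\rho\le C\sqrt t$ and $\E[g(\bar X_t)M_t]=t\,\E[\nabla g(\bar X_t)]$ for all $g\in C^1_b$.

At grid points $\varepsilon(t)=0$. For any other $t$, put
\[
s=\tau_t,\qquad\delta=t-s,\qquad Z=\sigma^{-1}(s,\bar X_s)(W_t-W_s).
\]
Applying \eqref{gauss} conditionally on $\F_s$, we get for all $g\in C^1_b$
\[
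\E[g(\bar X_t)Z]=\delta\,\E[\nabla g(\bar X_t)]=\frac\delta t\,\E[g(\bar X_t)M_t].
\]
Thus $\E[Z|\bar X_t]=\frac\delta t\,\E[M_t|\bar X_t]$, and
\begin{equation}\label{condZ}
\|\E[Z|\bar X_t]\|_\rho\le C\delta/\sqrt t .
\end{equation}

As in \cite{ajk2}, we finish with a Taylor expansion around $\bar X_t$. The increment $V=\bar X_t-\bar X_s$ equals $b(s,\bar X_s)\delta+a(s,\bar X_s)Z$. So, for any entry $f$ of $a$ or $b$,
\[
\big|f(t,\bar X_t)-f(s,\bar X_s)-\nabla f(s,\bar X_t)\cdot a(s,\bar X_t)Z\big|\le C\big(\delta^\gamma+|V|^2+\delta+|V||Z|\big).
\]
The four terms come from the time variable, the Taylor remainder, the drift, and the replacement of $a(s,\bar X_s)$ by $a(s,\bar X_t)$. Since $\|V\|_{2\rho}+\|Z\|_{2\rho}\le C\sqrt\delta$, the right side has $L^\rho$ norm at most $Ch^\gamma$. The factor in front of $Z$ on the left side is a bounded function of $\bar X_t$. Conditioning on $\bar X_t$ and using \eqref{condZ} therefore gives
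\[
\|(f-\bar f)(t,\bar X_t)\|_\rho\le C\big(h^\gamma+\delta/\sqrt t\big),
\]
which is the claim. \qed

\section{Technical lemmas}

\subsection{An integration by parts formula for the Euler scheme}\label{sec:ibp}

\begin{lem}\label{ibp}
For each $t\in[0,T]$, there is an $\F_t$-measurable random vector $M_t$ such that $\|M_t\|_\rho\le C\sqrt t$ and
\begin{equation}\label{weight}
t\,\E[\nabla g(\bar X_t)]=\E[g(\bar X_t)M_t]\qquad\text{for all }g\in C^1_b .
\end{equation}
\end{lem}

\begin{proof}
\emph{Construction.} Take $M_0=0$. Suppose that $M_s\in L^\rho$ has been constructed at $s=t_k$, and let $t\in(t_k,t_{k+1}]$. Put $\delta=t-s$, $\Delta=W_t-W_s$ and, for $y,w\in\R^d$,
\[
U(y,w)=b(s,y)\delta+\sigma(s,y)w,\qquad A=(\partial_{y_i}U_j)_{i,j},\qquad Q=(\delta I+sA^2)\,\sigma^{-1}(s,y).
\]
Given $g\in C^1_b$, let $G(y,w)=g(y+U(y,w))$, so that $G(\bar X_s,\Delta)=g(\bar X_t)$. By the chain rule and the symmetry of $\sigma$,
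\[
\nabla_yG=(I+A)\nabla g(y+U),\qquad\nabla_wG=\sigma(s,y)\nabla g(y+U).
\]
Since $tI=s(I-A)(I+A)+(\delta I+sA^2)$, it follows that
\begin{equation}\label{split}
t\,\nabla g(y+U)=s(I-A)\nabla_yG+Q\nabla_wG .
\end{equation}

We evaluate all these functions at $(y,w)=(\bar X_s,\Delta)$ and integrate each term of \eqref{split} by parts, using that $\Delta$ is independent of $\F_s$. For fixed $w$, the function $y\mapsto(I-A)_{ij}G$ is in $C^1_b$. Applying \eqref{weight} at time $s$ to it, summing over $j$ and integrating in $w$ gives
\[
s\,\E[(I-A)\nabla_yG]=\E\big[G\,\big((I-A)M_s+s\dv_yA\big)\big].
\]
For fixed $y$, formula \eqref{gauss} applied to $w\mapsto Q_{ij}G$ gives in the same way
\[
\E[Q\nabla_wG]=\E[GR],\qquad\text{where }R=\delta^{-1}Q\Delta-\dv_wQ .
\]
Applied to $w\mapsto Q_{ij}$, it shows that $\E[R|\F_s]=0$. Fubini's theorem is justified because all the functions of $(y,w)$ involved grow at most polynomially in $w$, uniformly in $y$. So \eqref{weight} holds at time $t$ with
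\[
M_t=M_s+D,\qquad D=-AM_s+s\dv_yA+R .
\]

\emph{Moments.} Each entry of $A$ and of $\dv_yA$ has the form $c(y)\delta+c'(y)\cdot w$ with $|c|+|c'|\le C$. With $r=\sqrt\delta+|\Delta|$, we therefore have
\[
|A|+|\dv_yA|+|\dv_wQ|\le Cr,\qquad|Q|\le Cr^2,\qquad|\E[A|\F_s]|+|\E[\dv_yA|\F_s]|\le C\delta .
\]
In particular $|D|\le C(r|M_s|+r+r^3/\delta)$. As $r$ is independent of $M_s$ and $\|r\|_{3\rho}\le C\sqrt\delta$,
\begin{equation}\label{incr}
\|D\|_\rho\le C\sqrt\delta\,(1+\|M_s\|_\rho),\qquad\|\E[D|\F_s]\|_\rho\le C\delta\,(1+\|M_s\|_\rho).
\end{equation}
Thus $M_t\in L^\rho$, and the induction continues up to time $T$.

Now fix $t\in(0,T]$. Let $0=s_0<\dots<s_n=t$ be the grid points before $t$, followed by $t$, and put $D_j=M_{s_{j+1}}-M_{s_j}$. Burkholder's inequality and Minkowski's inequality in $L^{\rho/2}$ give $\|\sum_je_j\|_\rho^2\le C\sum_j\|e_j\|_\rho^2$ for martingale differences $e_j$. We take $e_j=D_j-\E[D_j|\F_{s_j}]$, and then use \eqref{incr} and Cauchy--Schwarz. For $l\le n$, this yields
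\[
\|M_{s_l}\|_\rho^2\le C\sum_{j<l}\|D_j\|_\rho^2+2\Big(\sum_{j<l}\|\E[D_j|\F_{s_j}]\|_\rho\Big)^2\le C\sum_{j<l}(s_{j+1}-s_j)\big(1+\|M_{s_j}\|_\rho^2\big).
\]
By the discrete Gronwall lemma, $1+\|M_t\|_\rho^2\le e^{Ct}$, so that $\|M_t\|_\rho^2\le Ce^{CT}t$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{A substitute for Gy\"ongy's theorem}\label{sec:smooth}

Proposition \ref{stab} only needs a process whose marginals are arbitrarily close to those of $\bar X$. One can be built directly, by the smoothing used in proofs of the superposition principle (Figalli \cite{fi}, Trevisan \cite{tr}). Below, $C$ does not depend on $\eta$.

\begin{lem}\label{smooth}
Let $\eta>0$, and let $\xi$ be independent of $W$, with density $\kappa$ proportional to $\exp(-\sqrt{1+|x/\eta|^2})$. There are bounded measurable functions $\hat b$ and $\hat a$, Lipschitz in space uniformly in time, with $\hat a$ valued in $\mathcal S$, such that the solution of
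\[
Y_t=x_0+\xi+\int_0^t\hat b(s,Y_s)\,ds+\int_0^t\hat a^{1/2}(s,Y_s)\,dW_s
\]
satisfies, for all $t\in[0,T]$,
\[
\Law(Y_t)=\Law(\bar X_t+\xi),\qquad\|(\hat b-b)(t,Y_t)\|_\rho+\|(\hat a-a)(t,Y_t)\|_\rho\le\varepsilon(t)+C\eta .
\]
\end{lem}

The derivation of \eqref{gron} used no regularity of the coefficients of $Y$. With the present $Y$ and $X'=X$, and since $\|\xi\|_\rho\le C\eta$, it gives \eqref{gron} with an extra term $C\eta^2$ on the right. Moreover $\Was_\rho(\Law(Y_t),\Law(\bar X_t))\le C\eta$. Applying Gronwall's lemma and letting $\eta\to0$ proves Proposition \ref{stab} again.

\begin{proof}[Proof of Lemma \ref{smooth}]
Put $\hat X_t=\bar X_t+\xi$ and, for $f\in\{a,b\}$,
\[
\hat f(t,x)=\frac{\E[f(\tau_t,\bar X_{\tau_t})\,\kappa(x-\bar X_t)]}{\E[\kappa(x-\bar X_t)]}=\E[f(\tau_t,\bar X_{\tau_t})\,|\,\hat X_t=x].
\]
Then $\hat a$ has its values in $\mathcal S$. Each derivative of $\kappa$ is bounded by a multiple of $\kappa$, so $\hat b$ and $\hat a^{1/2}$ have bounded spatial derivatives of all orders. These functions and their spatial derivatives are continuous on each strip $[t_k,t_{k+1})\times\R^d$ and extend continuously to its closure.

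Fix $t$ and $g\in C_c^\infty(\R^d)$. Let $u(s,x)=\E[g(Y^{s,x}_t)]$, where $Y^{s,x}$ solves the equation for $Y$ started from $x$ at time $s\le t$. We apply on each strip the classical theorem on Kolmogorov's backward equation \cite[Chapter 5, Sections 5--6]{fr}. It shows that $u$ is continuous, has bounded continuous spatial derivatives of orders one and two, and satisfies between grid points
\[
\partial_su+\hat b\cdot\nabla u+\tfrac12\Tr(\hat a\nabla^2u)=0 .
\]
By It\^o's formula and the definition of $\hat a$ and $\hat b$, the drift of $u(s,\hat X_s)$ has zero conditional mean given $\hat X_s$. Hence $\E[g(\hat X_t)]=\E[u(0,x_0+\xi)]=\E[g(Y_t)]$, which proves the equality of laws.

Finally, $\xi$ is independent of $\bar X$, so conditioning first on $(\bar X_t,\xi)$ gives
\[
(\hat f-f)(t,\hat X_t)=\E\big[(\bar f-f)(t,\bar X_t)+f(t,\bar X_t)-f(t,\hat X_t)\,\big|\,\hat X_t\big].
\]
The $L^\rho$ norm of this variable is at most $\|(\bar f-f)(t,\bar X_t)\|_\rho+C\eta$. Since $\Law(Y_t)=\Law(\hat X_t)$, the inequality follows.
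\end{proof}

\end{document}
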